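\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Positively curved prestrained plates]
{Boundary regularity and symmetry breaking for positively curved prestrained plates}
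\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy minimizing shapes of a free, isotropic prestrained plate with positive Gauss curvature and uniformly convex edge are smooth up to the edge. This holds both in the nonlinear Kirchhoff model and in the model with Monge-Amp\`ere constraint. Without convexity, it holds for almost every domain in an increasing family. We also show that a positive radial constraint may have only non-radial minimizers, which answers a question of Lewicka, Ochoa and Pakzad.
\end{abstract}

\maketitle

\section{The problem and the main results}

This paper continues the study of bending models for prestrained thin films carried out by Lewicka, Ochoa and Pakzad in \cite{LOP}. In the limit of vanishing thickness, a film on which growth has imposed a metric selects the least bent shape compatible with that metric. When the curvature is positive, all admissible shapes are smooth in the interior, minimizing or not. The regularity question for minimizers therefore concerns the free edge, where no data are prescribed and where the ellipticity of the constraint may degenerate. We recall the two models and then present: (i) the smoothness of minimizers up to a convex edge, (ii) a regularity criterion and generic smoothness for other edges, and (iii) the multiplier rule and an example of symmetry breaking.

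\subsection{The set-up and the two bending models}

Let $\Omega\subset\R^2$ be a \emph{smooth disc}, that is, a bounded, simply connected domain with $\mathcal C^\infty$ boundary. Given a smooth metric $g$ on $\bar\Omega$ with Gauss curvature $K$, the non-Euclidean Kirchhoff model \cite{FJM,LP} consists of minimizing:
\begin{equation}\label{kir}
\mathcal I_g(u)=\int_\Omega|\Pi_u|_g^2\,dA\quad\mbox{over}\quad\{u\in W^{2,2}(\Omega,\R^3);\ (\nabla u)^T\nabla u=g\},
\end{equation}
where $\Pi_u$ is the second fundamental form. Given $f\in\mathcal C^\infty(\bar\Omega)$, the weakly prestrained model of \cite{LOP} consists of minimizing:
\begin{equation}\label{ma}
\mathcal I_f(v)=\int_\Omega|\nabla^2v|^2\quad\mbox{over}\quad\A_f=\{v\in W^{2,2}(\Omega);\ \det\nabla^2v=f\}.
\end{equation}
Since the determinant is prescribed, all isotropic quadratic bending energies have the same minimizers. Minimizers exist whenever the admissible set is nonempty.

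We rely on two interior results. If $K>0$ on $\bar\Omega$, every admissible $u$ in (\ref{kir}) belongs to $\mathcal C^\infty(\Omega)$ \cite{HV}. If $f>0$ on $\bar\Omega$, then $\A_f\subset\mathcal C^\infty(\Omega)$ \cite{LMP}.

\subsection{Smoothness up to the edge: the convex case}

\begin{theorem}\label{main}
Let $\Omega$ be a smooth disc.
\begin{itemize}
\item[(i)] If $K>0$ on $\bar\Omega$ and $\partial\Omega$ has positive geodesic curvature, then every minimizer of (\ref{kir}) belongs to $\mathcal C^\infty(\bar\Omega,\R^3)$.
\item[(ii)] If $f>0$ on $\bar\Omega$ and $\partial\Omega$ has positive curvature, then every minimizer of (\ref{ma}) belongs to $\mathcal C^\infty(\bar\Omega)$.
\end{itemize}
The same is true for local minimizers in the $W^{2,2}$ topology.
\end{theorem}

No smallness or symmetry of the data is assumed. We treat both models at once. Given a smooth metric $g$ and a smooth function $k>0$ on $\bar\Omega$, let $\A$ be the set of positive definite symmetric tensors $\Pi$, smooth in the open set $\Omega$, such that:
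\begin{equation}\label{gc}
\nabla\Pi\mbox{ is totally symmetric},\qquad{\det}_g\Pi=k,\qquad\E(\Pi)=\int_\Omega(\tr_g\Pi)^2\,dA<\infty.
\end{equation}
The first condition is the Codazzi equation. Note that $|\Pi|_g^2=(\tr_g\Pi)^2-2k$. By the interior results and simple connectedness, minimizing $\E$ over $\A$ is the problem (\ref{kir}) when $k=K$, with $\Pi=\pm\Pi_u$. It is the problem (\ref{ma}) when $g=\mathrm{Id}_2$ and $k=f$, with $\Pi=\pm\nabla^2v$.

We call $\Pi\in\A$ a \emph{local minimizer} if it is not a locally uniform limit of elements of $\A$ with smaller energy. Such a sequence would converge strongly in $L^2$, and the associated $u$ or $v$, suitably normalized, would converge in $W^{2,2}$. Hence this notion covers the local minimizers in Theorem \ref{main}.

\subsection{A regularity criterion: the case of a general edge}

Let $d$ denote the $g$-distance to $\partial\Omega$.

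\begin{theorem}\label{crit}
Let $\Omega$ be any smooth disc. A local minimizer $\Pi\in\A$ is smooth on $\bar\Omega$ if and only if:
\begin{equation}\label{hardy}
\sup_{t>0}\ \frac1t\int_{\{d<t\}}|\Pi|_g^2\,dA<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{generic}
Let $g$, $k>0$ and $\psi$ be smooth on an open planar set. Assume that for $t$ in an open interval, $\Omega^t=\{\psi<t\}$ is a compactly contained smooth disc and $\nabla\psi\ne0$ on $\partial\Omega^t$. Then for almost every $t$, all minimizers on $\Omega^t$ are smooth up to the boundary.
\end{corollary}

Theorem \ref{main} follows from Theorem \ref{crit} and the second part of the next result.

\begin{theorem}\label{convex}
Assume that $\partial\Omega$ has positive geodesic curvature. Then:
\begin{itemize}
\item[(i)] $\A\cap\mathcal C^\infty(\bar\Omega)$ is dense in $\A$ with respect to the $L^2$ norm.
\item[(ii)] Every local minimizer satisfies (\ref{hardy}).
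\end{itemize}
\end{theorem}

\subsection{On the multiplier rule and the multiplicity of minimizers}

Boundary regularity justifies the Euler--Lagrange system and the natural boundary conditions written in \cite[Section 7]{LOP}.

\begin{corollary}\label{EL}
For every local minimizer $v$ in Theorem \ref{main} (ii) there is a unique $\lambda\in\mathcal C^\infty(\bar\Omega)$ such that:
\begin{equation}\label{el}
\int_\Omega(2\nabla^2v+\lambda\cof\nabla^2v):\nabla^2\varphi=0\qquad\forall\varphi\in W^{2,2}(\Omega).
\end{equation}
\end{corollary}

It is proved in \cite{LOP} that on the unit disc, with $f$ positive, radial and nonincreasing, the radial solution is the only minimizer up to sign and affine maps. The authors ask whether this holds for every positive radial $f$. It does not.

\begin{theorem}\label{break}
Let $\Omega=B(0,1)$ and $f=(1+6r^2)e^{6r^2}$. The radial elements of $\A_f$ are not local minimizers of $\mathcal I_f$. Consequently, there is a continuum of minimizers that are distinct modulo sign and affine maps, and none of them is radial.
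\end{theorem}

\subsection{Notation}

Constants $c,C>0$ may depend on $\Omega,g,k$ and on the fixed tensor $\Pi$. We write $A\sim B$ when $cB\le A\le CB$. The unit disc of parameters is $\D$. A conformal coordinate is $w=p+iy$, with area element $dw$, and subscripts $p,y$ denote derivatives. Points of $\Omega$ are denoted by $z$, with Lebesgue measure $dz$, and $\Omega_t=\{d>t\}$. All limits as $y\to0$ are uniform in $p$.

\subsection{Discussion and relation to earlier work}

For flat metrics, the regularity of minimizers was studied by Hornung \cite{H1} through developability. For positive curvature, the results known to us are the interior ones in \cite{LMP,HV}, which build on ideas of \v Sver\'ak. The multiplier rule for (\ref{ma}) was obtained in \cite{H2} under the hypothesis $v\in\mathcal C^{2,\alpha}(\bar\Omega)$, and Corollary \ref{EL} follows that argument once the hypothesis is verified. For (\ref{kir}), \cite{H3} characterizes formal stationarity through sequences of approximate multipliers. The behavior of the limiting shape at the edge also enters the boundary layer analysis of \cite{ESK}.

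Theorem \ref{convex} (i) was known for (\ref{ma}) with constant $f$, on star-shaped domains \cite{LMP}. For negative curvature, density of smooth immersions fails \cite{DKM}. Radial solutions are known to be critical points \cite{LOP,H3,H4}. Symmetry breaking for the related problem with prescribed Jacobian appears in \cite{GKL}.

We use parameters that are conformal for $\Pi$, following Darboux, Lewy and Heinz \cite{He1}. Corollary \ref{generic} is an instance of Struwe's monotonicity trick \cite{St}. Condition (\ref{hardy}) plays the role that Ryabykh's Hardy space bound \cite{Ry} plays for extremal problems in Bergman spaces. The central point of the proof is that, under (\ref{hardy}), $\Pi$ is governed by a holomorphic function with positive real part. The Schwarz--Pick lemma then compensates exactly for the degeneracy of the energy (see (\ref{key})), which makes difference quotients applicable.

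We do not treat anisotropic energies or spontaneous curvature. We also do not know whether exceptional values of $t$ occur in Corollary \ref{generic}. Standard elliptic estimates and facts on Hardy spaces are used as in \cite{GT,Du}.

\section{Conformal parameters and the linearized constraint}

In Sections 2--7 we assume, after a smooth change of coordinates on $\bar\Omega$, that $\Omega$ is the unit disc and $g=g_0\mathrm{Id}_2$. We extend $g_0$ and $k$ smoothly beyond $\bar\Omega$. With $\Gamma^g$ the Christoffel symbols of $g$, put:
$$m=kg_0,\qquad a=\tfrac14\log k,\qquad\Gamma(u,v)=\Gamma^g(u,v)+da(u)v+da(v)u.$$
For a map $x$ into $\Omega$ and a symmetric trace-free matrix field $\nu$, define:
$$\F(x,\nu)=\dv(e^\nu\nabla x)+\sum(e^\nu)_{\alpha\beta}\,\Gamma(x)(\partial_\alpha x,\partial_\beta x),$$
$$N=\sum(e^\nu)_{\alpha\beta}\,\partial_\alpha x\cdot\partial_\beta x,\qquad J=\det\nabla x,\qquad H=\frac NJ,\qquad W=\frac{N^2}J.$$
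If $x$ is an orientation preserving diffeomorphism, then $H\ge2$, $N\,dw=H\,dz$ and $W\,dw=H^2dz$.

\begin{lemma}\label{darboux}
Let $x$ be an orientation preserving diffeomorphism of a planar domain onto $\Omega$. Let $\Pi$ be the positive tensor with $\det_g\Pi=k$ and $x^*\Pi$ proportional to $e^{-\nu}$. Then $\Pi$ satisfies the Codazzi equation if and only if $\F(x,\nu)=0$. Moreover, $\tr_g\Pi=\sqrt kH$ and $\E(\Pi)=\int m(x)W\,dw$.
\end{lemma}

\begin{proof}
Let $\mathsf S=g^{-1}\Pi$ and let $\mathsf R$ be the rotation by $\pi/2$. The complex structure of $\Pi$ is $j=\mathsf R\mathsf S/\sqrt k$. Since $\mathsf R$ is parallel, the Codazzi equation $d^\nabla\mathsf S=0$ reads $d^\nabla(\sqrt k\,j)=0$. Its pull-back by $x$ is $\sum\nabla_\alpha(\sqrt k\,(e^\nu)_{\alpha\beta}\partial_\beta x)=0$, and the left hand side equals $\sqrt k\,\F(x,\nu)$. The last claims follow from $\tr\mathsf S=k\tr\mathsf S^{-1}$.
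\end{proof}

From now on we fix $\Pi\in\A$.

\begin{lemma}\label{param}
There is an orientation preserving conformal diffeomorphism $x:\D\to(\Omega,\Pi)$ with $x(0)=0$. It extends continuously to $\bar\D$, with weakly monotone boundary values of degree one. Moreover, for every conformal parametrization of a part of $\Omega$:
\begin{equation}\label{eps}
r^2N(w)\le C\int_{B_r(w)}N\qquad\mbox{whenever }\int_{B_r(w)}N\le c,
\end{equation}
\begin{equation}\label{logJ}
\Delta\log J\le CN.
\end{equation}
In particular, $(1-|w|)^2N(w)\to0$ as $w\to\partial\D$.
\end{lemma}

\begin{proof}
By uniformization, $x$ exists on $\D$ or on $\mathbb C$, and $\int N\,dw=\int_\Omega H\,dz<\infty$. On $\mathbb C$, the Courant--Lebesgue lemma would give arbitrarily short images of large circles. This is impossible, since they enclose $x(B_1)$. On $\D$, the same lemma gives the continuous extension, whose boundary values are monotone because $x$ is a homeomorphism.

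Estimate (\ref{eps}) is the usual small energy estimate for smooth solutions of $|\Delta x|\le C|\nabla x|^2$.

For (\ref{logJ}), let $\partial=\partial_w$ and $X=\partial x$. The equation $\F(x,0)=0$ says that $\nabla_{\bar w}X=\nabla_w\bar X=-(\bar\partial a)X-(\partial a)\bar X$. Write $\nabla_wX=\alpha X+\beta\bar X$. Differentiating the area of $(X,\bar X)$ gives $\partial\log(g_0J)=\alpha-\partial a$. The $X$-component of $[\nabla_{\bar w},\nabla_w]X$ is $\bar\partial\alpha+|\beta|^2+\partial\bar\partial a-|\partial a|^2$, and as a curvature term it is $O(N)$. Since $|\Delta(\psi\circ x)|\le CN$ for every smooth $\psi$, we get $\partial\bar\partial\log J=-|\beta|^2+O(N)$.
\end{proof}

The next lemma is a uniqueness statement for infinitesimal bendings. It needs no regularity at the edge beyond finite energy.

\begin{lemma}\label{rigid}
Let $\phi$ be a smooth vector field in $\Omega$ that tends to $0$ at $\partial\Omega$. If $\sym\nabla\phi=\mu\mathsf S$ for some function $\mu$, then $\phi=0$.
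\end{lemma}

\begin{proof}
Write $\nabla\phi=\mu\mathsf S+\omega\mathsf R$. Then $\det\nabla\phi=\mu^2k+\omega^2$, so $|\nabla\phi|^2\le CH^2\det\nabla\phi$. On $\{\phi\ne0\}$, the form $\alpha=\langle\mathsf R\phi,\nabla\phi\rangle/|\phi|^2$ satisfies:
$$d\alpha=-K\,dA,\qquad d|\phi|^2\wedge\alpha=2\det\nabla\phi\,dA.$$
Let $T_\lambda=\{\lambda<|\phi|<2\lambda\}$. Apply Stokes' theorem to the compactly supported form $(\min\{|\phi|^2,4\lambda^2\}-\lambda^2)_+\,\alpha$ to get $\int_{T_\lambda}\det\nabla\phi\le C\lambda^2$. The Sobolev and Cauchy--Schwarz inequalities now give:
$$\lambda\,|\{|\phi|>2\lambda\}|^{1/2}\le C\int_{T_\lambda}|\nabla\phi|\le C\lambda\|H\|_{L^2(T_\lambda)}=o(\lambda)\quad\mbox{as }\lambda\to0.\qedhere$$
\end{proof}

Let $\Lc\xi+\M\nu$ be the derivative of $\F$ at $(x,0)$. Then:
$$\Lc\xi=\Delta\xi+O(\sqrt N|\nabla\xi|+N|\xi|),\qquad\M\nu=k^{-1/2}\sum\nabla_\alpha(\sqrt k\,\nu_{\alpha\beta}\partial_\beta x).$$

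\begin{proposition}\label{onto}
There is a finite dimensional space $\Nc$ of smooth, compactly supported fields $\nu$ such that $\Lc+\M:W_0^{1,2}(\D,\R^2)\times\Nc\to W^{-1,2}(\D,\R^2)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{param} and Hardy's inequality, multiplication by $\sqrt N$ is compact from $W_0^{1,2}$ to $L^2$. Hence $\Lc-\Delta$ is compact and $\Lc$ is Fredholm. It suffices to show that $\phi=0$ whenever $\phi\in W_0^{1,2}$ solves $\Lc^*\phi=0$ and annihilates $\M\nu$ for all compactly supported $\nu$.

Such $\phi$ is smooth in $\D$. By Hardy's inequality, the mean of $|\phi|^2$ over $B_{(1-|w|)/2}(w)$ tends to $0$ as $|w|\to1$. Interior estimates then show that $\phi$ tends to $0$ at $\partial\D$. Let $\tilde\phi=\phi/(g_0\sqrt k)$, viewed as a vector field on $\Omega$. The second condition reads $\int\sqrt k\sum\nu_{\alpha\beta}\,g(\nabla_\alpha\tilde\phi,\partial_\beta x)=0$ for all $\nu$. Thus $\sym\nabla\tilde\phi$ is pointwise a multiple of $\mathsf S$, and Lemma \ref{rigid} applies.
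\end{proof}

\section{Convex plates: a proof of Theorem \ref{convex}}

We deform $\Pi|_{\Omega_t}$ into an admissible tensor on $\Omega$ and estimate the cost. In this section we identify $\D$ with $\Omega$ through $x$. The symbols $\hat\nabla,\hat\Delta$ refer to the metric $N|dw|^2$, which does not depend on the choice of conformal coordinate. The identity map satisfies $|\hat\nabla z|=1$ and $|\hat\Delta z|\le C$. We extend $d$ as a signed distance. All constants are independent of the small parameter $t>0$.

\medskip

{\bf 1. Interior estimates.} For every small disc $B=B_r(z_0)\Subset\Omega$ and every $Z$, we claim:
\begin{equation}\label{chart}
|\hat\nabla Z(z_0)|\le C\sup_B\big(r^{-1}|Z|+r|\hat\Delta Z|\big),\qquad H(z_0)\le\frac C{r^2}\int_BH^2dz.
\end{equation}
Parametrize $(B,\Pi)$ conformally by $z_0+rX$, where $X:\bar\D\to\bar\D$ and $X(0)=0$. Then $|\Delta X|\le Cr|\nabla X|^2$, so $\Delta|X|^2\ge|\nabla X|^2$ and the Green potential of $|\nabla X|^2$ is at most $1$. Consequently, the harmonic map $X_0$ with the same boundary values satisfies $|X-X_0|\le Cr$. By (\ref{eps}) we have $|\nabla X|\le C$ on $B_{3/4}$, and hence $|\nabla(X-X_0)|\le Cr$ on $B_{1/2}$.

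We bound $\nabla X_0$ from below as in \cite{He2}. By the Rad\'o--Kneser--Choquet theorem, the holomorphic function $\partial X_0$ satisfies $|\partial X_0|>|\bar\partial X_0|$ in $\D$. Harnack's inequality for $1-X_0\cdot X_0(\zeta)$ shows that the radial derivative of $X_0$ at $\zeta\in\partial\D$ has length at least $(1-Cr)/2$. By the minimum principle, $|\partial X_0|\ge(1-Cr)/4$ in $\D$.

Thus $N\sim r^2$ on $B_{1/2}$ in this chart. The first bound in (\ref{chart}) is now the gradient estimate for Poisson's equation. By (\ref{logJ}), $1/J(0)\le C\int_{B_{1/2}}1/J$, which gives the second bound.

\medskip

{\bf 2. A barrier.} By convexity, near $\partial\Omega$ the Hessian of $d$ for the connection $\Gamma$ is at most $-c|v|^2+C(\partial_vd)^2$ on each vector $v$. Let $b=1-e^{-\Lambda d}$. Given $C_0\ge1$, we can therefore fix $\Lambda$ so large that on $\{|d|\le1/\Lambda\}$ the $\Gamma$-Hessian of $b$ is negative definite, and:
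\begin{equation}\label{barrier}
\hat\Delta b+C_0|\hat\nabla b|\le-C_0\qquad\mbox{on }\{0<d\le1/\Lambda\}.
\end{equation}
Put $d_0=1/(2\Lambda)$ and $b_t=b-b|_{\partial\Omega_t}$. Then $0\le b_t\le\frac12$ on the collar $\{t\le d\le d_0\}$.

\medskip

{\bf 3. The linear problem.} We claim that for $F\in L^\infty(\Omega_t)$ there are $Z$ vanishing on $\partial\Omega_t$ and $\nu\in\Nc$, both linear in $F$, with:
\begin{equation}\label{right}
\Lc Z+\M\nu=NF\ \mbox{ in }\Omega_t,\qquad\|Z\|_t+|\nu|\le C\|F\|_\infty,
\end{equation}
where $\|Z\|_t=\sup_{\Omega_t}(|Z|+|\hat\nabla Z|+|\hat\Delta Z|)$.

Write $\Delta^{-1}\Lc=\mathrm{Id}+\mathcal K$ on $W_0^{1,2}(\D)$, with $\mathcal K$ compact. The orthogonal projections $\mathsf P_t$ onto the fields supported in $\bar\Omega_t$ converge strongly to the identity. Hence the operators $(Z,\nu)\mapsto Z+\mathsf P_t(\mathcal KZ+\Delta^{-1}\M\nu)$ converge in norm, and by Proposition \ref{onto} they have uniformly bounded right inverses. Applying these to $\mathsf P_t\Delta^{-1}(NF)$ solves the equation in (\ref{right}), with $\|Z\|_{W^{1,2}}+|\nu|\le C\|F\|_\infty$. By elliptic regularity $Z\in\mathcal C^1(\bar\Omega_t)$, and $|Z|\le C\|F\|_\infty$ on $\Omega_{d_0}$.

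Where $Z\ne0$ we have, for a constant $C_0$ depending only on $\Gamma$:
\begin{align*}
\hat\Delta|Z|&\ge\frac{|\hat\nabla Z|^2-|\hat\nabla|Z||^2}{|Z|}-C(|\hat\nabla Z|+|Z|+\|F\|_\infty)\\
&\ge-C_0\big|\hat\nabla|Z|\big|-C_0|Z|-C\|F\|_\infty.
\end{align*}
We use this $C_0$ in (\ref{barrier}). The maximum principle on the collar gives $|Z|\le C\|F\|_\infty+b_t\sup|Z|$, and so $\sup|Z|\le C\|F\|_\infty$. A second comparison with $b_t$ gives $|Z|\le C\|F\|_\infty(d-t)$. Finally, apply (\ref{chart}) with $r=c(d(z_0)-t)$, and use $|\hat\Delta Z|\le C(\|F\|_\infty+|\hat\nabla Z|)$. For small $c$ the gradient term is absorbed, which proves (\ref{right}).

\medskip

{\bf 4. The deformation.} Let $\Phi_\theta$ be the flow of a smooth vector field equal to $-\nabla_gd$ near $\partial\Omega$. Thus $\Phi_\theta(\Omega_t)=\Omega_{t-\theta}$. With $Z,\nu$ as in Step 3, consider:
$$(\theta,F)\mapsto N^{-1}\F(\Phi_\theta+Z[F],\nu[F])\in L^\infty(\Omega_t).$$
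This map vanishes at $(0,0)$, and its derivative in $F$ there is the identity. Its derivatives up to order three are bounded on a fixed ball, uniformly in $t$. The implicit function theorem yields $\theta_0>0$ independent of $t$ and, for $|\theta|\le\theta_0$, solutions of $\F(x_\theta,\nu_\theta)=0$ on $\Omega_t$ with $x_0=\mathrm{id}$, $\nu_0=0$ and:
\begin{equation}\label{curve}
x_\theta=\Phi_\theta\ \mbox{ on }\partial\Omega_t,\qquad\|\partial_\theta^ix_\theta\|_t+|\partial_\theta^i\nu_\theta|\le C\quad(i=0,1,2).
\end{equation}
They are smooth on $\bar\Omega_t$, by elliptic regularity.

We claim that the Jacobian of $x_\theta$ is positive, after decreasing $\theta_0$ independently of $t$. On the collar, $b\circ x_\theta$ is superharmonic for the conformal structure given by $\nu_\theta$. It is constant on $\partial\Omega_t$ and larger on $\partial\Omega_{d_0}$. Hopf's lemma shows that the Jacobian is positive on $\partial\Omega_t$.

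Suppose that $\theta$ is a parameter of least modulus for which the Jacobian has a zero $z_*$. Near $x_\theta(z_*)$, choose a function $\psi$ without critical points, whose level lines are $\Gamma$-geodesics, and such that $\psi\circ x_\theta$ is critical at $z_*$. The $\Gamma$-Hessian of $\psi$ vanishes on $\ker d\psi$. Hence $|\Delta(\psi\circ x_\theta)|\le C|\nabla(\psi\circ x_\theta)|$ in conformal parameters. By the Hartman--Wintner theorem \cite{HW}, either $\psi\circ x_\theta$ is locally constant, or its gradient has an isolated zero of negative index. Such a zero would persist for parameters of smaller modulus, which is impossible. So the zero set of the Jacobian is open and closed, contrary to positivity on $\partial\Omega_t$.

This proves the claim. By degree theory, $x_\theta:\bar\Omega_t\to\bar\Omega_{t-\theta}$ is a diffeomorphism.

\medskip

{\bf 5. The cost.} Let $\hat J_\theta=J_\theta/N$ and $\hat N_\theta=N_\theta/N$, where $J_\theta,N_\theta$ belong to $(x_\theta,\nu_\theta)$. At each point, $\theta\mapsto\hat J_\theta$ is positive on $[-\theta_0,\theta_0]$, has bounded second derivative by (\ref{curve}), and equals $1/H$ at $0$. Therefore $|\partial_\theta\hat J_\theta|\le CH^{-1/2}$ at $\theta=0$ (Glaeser's inequality), and:
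$$\hat J_t\ge H^{-1}\big(1-Ct\sqrt H-Ct^2H\big),\qquad\hat N_t\le1+Ct.$$
Let $E(t)=\int_{\{d<t\}}H^2dz$. By (\ref{chart}), $H\le CE(2d)/d^2$, so $t^2\sup_{\Omega_t}H\to0$. By Lemma \ref{darboux}, the pair with $\theta=t$ defines $\Pi_t\in\A\cap\mathcal C^\infty(\bar\Omega)$. We have $\Pi_t\to\Pi$ locally uniformly, and:
\begin{equation}\label{cost}
\E(\Pi_t)\le\E(\Pi)-cE(t)+Ct\int_{\Omega_t}H^{5/2}dz.
\end{equation}
The last term tends to $0$. Hence $\Pi_t\to\Pi$ in $L^2$, which proves (i).

If $\Pi$ is a local minimizer, (\ref{cost}) gives $E(t)\le Ct\int_{\Omega_t}H^{5/2}$ for small $t$. Put $M_n=2^nE(2^{-n})$ and $\epsilon_n=E(2^{1-n})^{1/2}$. Summing over dyadic layers and using $H\le CE(2d)/d^2$, we obtain:
$$M_n\le C+C\sum_{i<n}\epsilon_iM_i,\qquad\mbox{hence}\qquad M_n\le C\prod_{i<n}(1+C\epsilon_i).$$
Since $\epsilon_i\to0$, this first gives $M_n\le C2^{n/2}$. Then $\epsilon_n\le C2^{-n/4}$, the product converges, and (ii) follows. \qed

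\section{The structure of the parametrization near the edge}

In Sections 4--7 we assume (\ref{hardy}), and convexity is no longer used. Write points of $\D$ as $e^{iw}$, so that $w=p+iy$ lies in the half-cylinder $\R/2\pi\mathbb Z\times(0,\infty)$. Write the values of $x$ as $e^{i(s+iq)}$, and from now on regard $x$ as the pair $(s,q)$. Both changes of variables are conformal, so the formulas of Section 2 persist with new smooth $\Gamma$ and $m$. For $y\le1$ we have $q\sim d$.

Let $P_y$ be the Poisson kernel of the half-cylinder and $G$ its Green function. For $y,y'\le1$, with distances taken on the cylinder:
\begin{equation}\label{green}
\begin{gathered}
G(w,w')=\frac12\int_{|y-y'|}^{y+y'}P_r(p-p')\,dr,\\
G+|\nabla_wG|\le\frac{Cy'}{|w-w'||w-\bar w'|},\qquad|G_p|\le\frac{Cyy'}{|w-w'||w-\bar w'|^2}.
\end{gathered}
\end{equation}
Let $s_0-p$ be the Poisson extension of $s(p,0)-p$, and define:
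$$x=(s_0,0)+Y,\qquad\Psi=\partial_ps_0-i\partial_ys_0,\qquad U=\re\Psi.$$
Then $\Psi$ is holomorphic and $Y=0$ at $y=0$. Since $s(\cdot,0)$ is monotone, $U>0$. Harnack's inequality gives $y|\nabla U|\le U$, and $U\ge cy$ for $y\le1$.

\begin{proposition}\label{structure}
In a strip $\Sc=\{0<y<y_*\}$ the following hold.
\begin{itemize}
\item[(i)] $Y\in\mathcal C^{1,1/3}(\bar\Sc)$, $q_y\sim1$, and $|Y_p|+y|\nabla Y_p|\le C\sqrt{yU}$.
\item[(ii)] $N\sim|1+\Psi|^2$ and $J\sim s_p\sim U$. Also $yW\to0$ and $y|\nabla x|^3\to0$ as $y\to0$.
\item[(iii)] $W\in L^2(\Sc)$, $\nabla x\in L^6(\Sc)$ and $\sup_y\int W\,dp<\infty$. The function $s(\cdot,0)$ is of class $W^{1,3}$, with positive derivative almost everywhere.
\item[(iv)] As $r\to0$:
\begin{equation}\label{kato}
\kappa(r):=\sup_w\int_{\{y'<r\}}\frac{W(w')}{|w-w'|}\,dw'\to0.
\end{equation}
\item[(v)] For $w,w'\in\Sc$:
\begin{equation}\label{key}
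H(w)\,|G_p(w,w')|\le C\,\frac{H(w')}{|w-w'|}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1. Upper bounds.} For a disc or half-disc $B$ near the edge, $x(B)$ has area at most $C\osc_Bx\,\sup_Bq$. By (\ref{hardy}) and the Cauchy--Schwarz inequality:
\begin{equation}\label{dir}
\int_BN\,dw=\int_{x(B)}H\le C(\osc_Bx)^{1/2}\sup_Bq.
\end{equation}
Let $\omega$ be the modulus of continuity of $x$ and let $D(r)=\sup_{y\le r}q$. By (\ref{eps}):
\begin{equation}\label{Npt}
y^2N\le C\omega(y)^{1/2}D(2y).
\end{equation}
On a boundary half-disc of radius $r$, split $q$ into a Green potential and a harmonic function vanishing on the flat side. The Green function with pole $w$ is bounded outside $B_{y/2}(w)$. Hence, by (\ref{dir}) and (\ref{Npt}), the potential is bounded by $C\omega(2r)^{1/2}D(3r)$. It follows that:
$$D(\theta r)\le C\big(\theta+\omega(2r)^{1/2}\big)D(3r)\qquad(0<\theta<1/2).$$
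Iterating with a small fixed $\theta$ gives $D(r)\le Cr^{9/10}$. Then (\ref{Npt}) yields $\omega(r)\le Cr^{9/20}$ and, used once more, $N\le Cy^{-7/8}$. Since $|\Delta q|\le CN$ and $q=0$ at $y=0$, the gradient of $q$ is bounded.

Consequently $J\le C\sqrt N$ and $W\ge cN^{3/2}$. As $q\le Cy$, (\ref{hardy}) gives:
\begin{equation}\label{hardyw}
\int_{\{y<r\}}W\,dw\le Cr.
\end{equation}
By (\ref{eps}) and H\"older's inequality, $|\nabla x|\le Cy^{-1/3}$. Thus $|\Delta Y|\le Cy^{-2/3}$, which implies $Y\in\mathcal C^{1,1/3}$ and $|\Psi|\le Cy^{-1/3}$.

\smallskip

{\bf 2. A lower bound on $q$.} Since $q>0$, the gradient estimate together with (\ref{eps}) and (\ref{dir}) gives, for $r\le y/4$:
\begin{equation}\label{pick}
r|\nabla q(w)|\le C_1q(w)+Cy^{1/3}\sup_{B_{2r}(w)}q.
\end{equation}
Fix $w_0$ with small $y_0$. Let $w$ maximize $(y_0/2-|w-w_0|)\,|\nabla\log q(w)|$, and suppose that the maximum exceeds $8C_1$. With $r=2C_1/|\nabla\log q(w)|$, we have $q\le e^{8C_1}q(w)$ on $B_{2r}(w)$. Then (\ref{pick}) reads $2C_1\le C_1+Cy^{1/3}e^{8C_1}$, which is false.

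Hence $y|\nabla q|\le Cq$, and (\ref{eps}), (\ref{dir}) give $|\Delta q|\le Cy^{-5/3}q$. For small $y$, the function $y+y^{7/6}$ is a subsolution of $\Delta-Cy^{-5/3}$. By comparison $q\ge cy$. Since $q\in\mathcal C^1$, we get $q_y\sim1$ near the edge, and so $N\sim|1+\Psi|^2$.

\smallskip

{\bf 3. The tangential derivative.} Let $Z=Y_p$, so that $x_p=(U,0)+Z$. The field $Z$ is continuous and vanishes at $y=0$. Differentiating the equation for $x$ and using interior estimates, we find:
\begin{equation}\label{Z}
\begin{gathered}
|\Delta Z|\le Cy^{-4/3}(U+|Z|+y|\nabla Z|),\\
y|\nabla Z(w)|\le C\sup_{B_{y/2}(w)}|Z|+Cy^{2/3}U(w).
\end{gathered}
\end{equation}
Let $V$ be $U$ plus a nonnegative constant. The formula for $G$, the semigroup property and Harnack's inequality give:
\begin{equation}\label{GV}
\begin{split}
&\int_{\{y'<r\}}G(w,w')\,y'^{-4/3}V(w')\,dw'\\
&\qquad\le C\int_0^r\min\{y,y'\}\,y'^{-4/3}\,V(p,\max\{y,y'\})\,dy'.
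\end{split}
\end{equation}
Since $V(p,y')\le V(p,y)y'/y$ for $y'>y$, this is at most $Cr^{2/3}V(w)$. Let $T_\epsilon=\sup_{y\le1}|Z|/(U+\epsilon)$. By (\ref{Z}) and the maximum principle in $\{y<r\}$:
$$T_\epsilon\le C(r)+Cr^{2/3}(1+T_\epsilon).$$
Fixing $r$ small and letting $\epsilon\to0$, we get $|Z|\le CU$. Hence $|\Delta Z|\le Cy^{-4/3}U$.

Now use (\ref{GV}) again, together with $U(p,y')\le Cy'^{-1/3}$:
$$|Z|\le Cy+Cy^{2/3}U+C\int_y^\infty\min\{Uy'^{-1/3},\,y\,y'^{-5/3}\}\,dy'\le C\sqrt{yU}.$$
With (\ref{Z}), this proves (i).

\smallskip

{\bf 4. The Hardy space bound.} By (i):
\begin{equation}\label{JU}
J=Uq_y+O(\sqrt{yNU}).
\end{equation}
By (\ref{hardyw}), each disc $B_{y/2}(w)$ contains a point where $yW\le C$. At that point $yN\le CJ$, so $yN\le CU$ by (\ref{JU}). Both $U$ and $|1+\Psi|$ vary by bounded factors on such discs. Therefore $yN\le CU$ and $J\le CU$ everywhere near the edge, and:
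$$\tilde W:=|1+\Psi|^4/U\le CW.$$

The function $\log\tilde W$ is subharmonic on $\D$. Its exponential has monotone circular means, so by (\ref{hardyw}) these are bounded. Hence $\tilde W^{1/2}$ is dominated by the Poisson integral of an $L^2$ function. By the Hardy--Littlewood theorems, $\tilde W\in L^2(\{y<1\})$ and the nontangential maximal function $\tilde W^*$ is integrable. In particular:
$$y\tilde W(w)\le\int_{|p'-p|<y}\tilde W^*\,dp'\to0.$$
So $yN/U\to0$, and (\ref{JU}) gives $J\sim s_p\sim U$ and $W\sim\tilde W$. Since $|\Psi|^3\le\tilde W$ and $1/U\le\tilde W$, claims (ii) and (iii) follow.

The measure $dw'/|w-w'|$ gives mass at most $Cr$ to any square of side $r$. It is thus a Carleson measure, uniformly in $w$. For each $\Lambda>0$ we obtain:
$$\kappa(r)\le C\int_{\{\tilde W^*>\Lambda\}}\tilde W^*+C\Lambda r\log(1/r),$$
which proves (iv).

Finally, $H\sim|1+\Psi|^2/U$ is comparable to the exponential of the hyperbolic distance from $\Psi$ to $1$ in the right half-plane. By the Schwarz--Pick lemma:
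$$H(w)\le CH(w')\,\frac{|w-\bar w'|^2}{yy'}.$$
Together with (\ref{green}), this proves (v).
\end{proof}

\section{The first variation and its multiplier}

From now on, $\Pi$ is also a local minimizer. Since $J$ is not known to be bounded below, only one-sided variations are available at first.

Fix an auxiliary metric on $\bar\Omega$ equal to $ds^2+dq^2$ near $x(\bar\Sc)$. For a vector field $\xi$ along $x$, we write $x+\xi$ for $\exp_x\xi$. In $\Sc$ this is the sum in the coordinates $(s,q)$. Let $\X$ be the Banach space of fields with $\xi\in W^{1,6}(\D)$ and $\Delta\xi\in L^3(\D)$, whose boundary values are $(\xi^s,\xi^q)=(\eta,0)$ with $\eta\in W^{1,3}$. Define:
$$\X_0=\{\xi\in\X;\ \eta=0\},\qquad\X_+=\{\xi\in\X;\ \eta'\ge-Cs_p(\cdot,0)\mbox{ for some }C\}.$$
Then $\X_0\subset W^{2,3}\subset\mathcal C^{1,1/3}$. In $\Sc$, each $\xi\in\X$ is the Poisson extension of $(\eta,0)$ plus a field from $\X_0$. Hence:
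\begin{equation}\label{xi}
|\nabla\xi|=o(y^{-1/3}),\qquad|\xi^q_y|\le C,\qquad|\xi^q_p|\le Cy^{1/3}.
\end{equation}

Since $\nabla x\in L^6$, the map $(\xi,\nu)\mapsto\F(x+\xi,\nu)$ is smooth from a neighborhood of $0$ in $\X\times\Nc$ to $L^3$. Its derivative maps $\X_0\times\Nc$ onto $L^3$. Indeed, a solution given by Proposition \ref{onto} has $\Delta\xi\in L^{3/2}$, hence $\nabla\xi\in L^6$, hence $\Delta\xi\in L^3$.

Let $\E'[\xi,\nu]$ be the integral of the pointwise first variation of $mW$, and let $\E'[\xi]=\E'[\xi,0]$. We may assume that the fields in $\Nc$ vanish on $\Sc$. There the integrand is:
\begin{equation}\label{var}
\begin{gathered}
m\,(4H\nabla x:\nabla\xi-H^2\dot J)+W\nabla m\cdot\xi,\\
\dot J=q_y\xi^s_p-s_y\xi^q_p+s_p\xi^q_y-q_p\xi^s_y.
\end{gathered}
\end{equation}
On $\X_0$ we have $|\dot J|\le C(1+J)\|\xi\|$, and on $\X_+$ we have $\dot J\ge-C(1+J)$. As $H\le CW\in L^2$, the functional $\E'$ is bounded on $\X_0\times\Nc$. On $\X_+\times\Nc$ it is well defined, with values in $[-\infty,\infty)$.

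\begin{lemma}\label{mult}
There is $\phi\in L^{3/2}(\D)$, smooth in $\D$, such that:
\begin{equation}\label{vi}
\E'[\xi]\ge\int\phi\cdot\Lc\xi\qquad\forall\xi\in\X_+.
\end{equation}
In particular, equality holds whenever $\pm\xi\in\X_+$.
\end{lemma}

\begin{proof}
Let $\Lc\xi+\M\nu=0$, and assume first that $\eta'\ge\epsilon-Cs_p(\cdot,0)$ for some $\epsilon>0$. By the implicit function theorem, there are $\xi_t,\nu_t$ with $\F(x+t\xi_t,t\nu_t)=0$ and $(\xi_t-\xi,\nu_t-\nu)\to0$ in $\X_0\times\Nc$ as $t\downarrow0$. The Jacobian of $x+t\xi_t$ is:
$$J_t=(s_p+t\xi^s_{t,p})(q_y+t\xi^q_{t,y})-(s_y+t\xi^s_{t,y})(q_p+t\xi^q_{t,p}).$$
Here $\xi^s_{t,p}\ge\epsilon-CU-Cy^{1/3}$. By (\ref{xi}) and Proposition \ref{structure}, the second product is $s_yq_p+t\,o(1)$ as $y\to0$, uniformly in $t$. Hence, in a strip independent of $t$:
$$J_t\ge(1-Ct)J+c\epsilon t.$$
Outside this strip, $x+t\xi_t\to x$ in $\mathcal C^1$. So $x+t\xi_t$ is a proper local diffeomorphism of $\D$ into $\Omega$, and therefore a diffeomorphism. It is smooth by elliptic regularity. In the strip:
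$$\frac{W_t-W}t=\frac{N_t^2-N^2}{tJ_t}+W\frac{J-J_t}{tJ_t}\le C_\epsilon\big(W|\nabla\xi_t|+|\nabla\xi_t|^4+W\big).$$
The right hand side has an integrable majorant independent of $t$, because $|\nabla\xi_t|\le|\nabla\xi|+C$. We thus obtain competitors in $\A$ converging locally uniformly to $\Pi$. Minimality and Fatou's lemma give $\E'[\xi,\nu]\ge0$.

The kernel of $\Lc+\M$ contains a pair with $\eta'=1-s_p(\cdot,0)$, by surjectivity on $\X_0\times\Nc$. Adding small multiples of it shows that $\E'\ge0$ on the whole kernel in $\X_+\times\Nc$. In particular, $\E'$ vanishes on the kernel in $\X_0\times\Nc$. On that space it therefore has the form $\int\phi\cdot(\Lc\xi+\M\nu)$, with $\phi\in L^{3/2}$. Correcting $\xi\in\X_+$ into the kernel by an element of $\X_0\times\Nc$ gives (\ref{vi}). Interior smoothness follows from the equation for $\Lc^*\phi$.
\end{proof}

Fix a cut-off function $\chi(y)\ge0$, equal to $1$ for $y\le y_*/2$ and supported in $\{y<y_*\}$.

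\begin{lemma}\label{phi}
We have $|\phi|/H\to0$ as $y\to0$. Moreover, in $\Sc$:
\begin{equation}\label{half}
H\le Cy^{-1/2},\qquad\sup_\tau\int_\Sc H(w)^2\,U(w+\tau)\,dw<\infty.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} Since $|s_p|+|q_p|\le CJ$, the integrand (\ref{var}) is bounded by $CW(|\xi|+|\xi_y|+H|\xi_p|)$. Test (\ref{vi}) with $\chi$ times Green potentials of compactly supported fields. This gives:
\begin{equation}\label{rep}
|\phi(w')|\le Cy'+C\int_\Sc W\big(G+|\nabla G|+H|G_p|\big)\,dw+I|\phi|(w'),
\end{equation}
where $I\psi(w')=C\int_\Sc\psi\,(\sqrt N|\nabla G|+NG)\,dw$. By (\ref{kato}) and (\ref{key}), the middle term is at most $CH(w')$. Also $IH\le C$. Iterating, we get $|\phi|\le CH+I^3|\phi|$.

Since $\sqrt N\in L^6$, the operator $I$ maps $L^{3/2}\to L^3\to L^{12}\to L^\infty$. Hence $|\phi|\le CH$, and the last term in (\ref{rep}) can be included in the middle one. In that term, the region $\{y<r\}$ contributes at most $C\kappa(r)H(w')$, and the rest at most $C(r)y'$. This proves the first claim.

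\smallskip

{\bf 2.} For $w_0=p_0+iy_0\in\Sc$, let $P=2\pi P_{y+y_0}(p-p_0)$. Take $\xi=(\chi\psi,0)$, where $\psi$ is harmonic with mean zero and $\psi_p=P-U$. Then $\xi\in\X_+$, $|\xi|\le C$ and $|\nabla\xi|\le C|w-\bar w_0|^{-1}+Cy^{-1/3}$. From (\ref{vi}), (\ref{var}) and $|\phi|\le CH$:
$$\int_\Sc\chi\,mq_yH^2P\le C\int_\Sc W(1+|\nabla\xi|)\le C,$$
uniformly in $w_0$. Restricting the integral to $B_{y_0/2}(w_0)$ gives the first bound in (\ref{half}). Letting $y_0\to0$ and integrating against $s_p(p_0+\tau,0)\,dp_0$ gives the second.
\end{proof}

\section{Tangential difference quotients}

\begin{proposition}\label{dq}
We have $\int_\Sc(J_p/J)^2\,dw<\infty$.
\end{proposition}

\begin{proof}
{\bf 1. Expansion of the energy.} A superscript $\tau$ denotes translation by a small $\tau>0$ in the variable $p$. Write $x^\tau=x+\delta$. Then $\delta\in\X_+$, and in $\Sc$ we have $|\delta|\le C\tau y^{-1/3}$ and $|\nabla\delta^q|\le C\tau^{1/3}$. Since $x^\tau$ solves the same equation as $x$:
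\begin{equation}\label{Ld}
|\Lc\delta|\le C(|\nabla\delta|^2+N|\delta|^2).
\end{equation}
Put $V=W+W^\tau$ and:
$$\G=J^\tau(H^\tau-H)^2+2H|\nabla\delta|^2.$$
By (\ref{half}) and Proposition \ref{structure}, $\G\in L^1(\Sc)$ and $\int_\Sc V|\delta|^2\le C\tau^2$. From $W^\tau=J^\tau(H^\tau-H)^2+2HN^\tau-H^2J^\tau$ we get the exact identity:
\begin{equation}\label{breg}
W^\tau-W-\big(4H\nabla x:\nabla\delta-H^2\dot J[\delta]\big)=\G-H^2\det\nabla\delta.
\end{equation}

\smallskip

{\bf 2. Pointwise bounds.} We first show that:
\begin{equation}\label{alg}
H(\sqrt N+\sqrt{N^\tau})|\nabla\delta|\le C\sqrt{V\G}.
\end{equation}
If $N^\tau\le4N$ or $H\le2H^\tau$, then $H(N+N^\tau)\le CV$ and (\ref{alg}) is clear. Otherwise, the left hand side is at most $CHN^\tau\le CN^\tau(H-H^\tau)\le C\sqrt{W^\tau\G}$.

Next, we have:
\begin{align*}
W^\tau-W&=N^\tau(H^\tau-H)+H(N^\tau-N),\\
H(J^\tau-J)&=J^\tau(H-H^\tau)+N^\tau-N.
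\end{align*}
With (\ref{alg}), these identities yield:
\begin{equation}\label{alg2}
|W^\tau-W|\le C\sqrt{V\G},\qquad H^2|J^\tau-J|\le\G+C\sqrt{V\G}.
\end{equation}
Define $A\ge0$ by $A^2=V|\delta^q_y|^2+H^3|\delta^q_p|^2$. We claim that for small $\tau$:
\begin{equation}\label{det}
H^2|\det\nabla\delta|\le\tfrac14\G+CA^2.
\end{equation}
Clearly $H^2|\delta^s_y\delta^q_p|\le\sqrt\G A$. For the other product, use:
$$q^\tau_y\,\delta^s_p=(J^\tau-J)-s_p\delta^q_y+q_p\delta^s_y+(s_y+\delta^s_y)\delta^q_p.$$
We have $q_y^\tau\sim1$, $H^2s_p\le CW$ and $H^2|s_y|\le H^{3/2}\sqrt W$. By Proposition \ref{structure} (i), also $H^3q_p^2\le CyHW\le CW$. Hence:
$$H^2|\delta^s_p\delta^q_y|\le C\big(\tau^{1/3}\G+\sqrt\G A+A^2\big),$$
and (\ref{det}) follows.

\smallskip

{\bf 3. The estimate of $A$.} Let $\Sc_r=\{y<r\}$, with $r<y_*/2$ to be chosen. Constants written $C$ do not depend on $r$. Subtracting the equations for $x$ and $x^\tau$, and using (\ref{alg}), we get:
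$$H|\Delta\delta^q|\le C\sqrt V\,\Theta,\qquad\mbox{where }\ \Theta=\sqrt\G+\sqrt W|\delta|.$$
The function $\chi\delta^q$ vanishes at $y=0$, so it is the Green potential of $-\Delta(\chi\delta^q)$. Outside $\Sc_r$ this source is at most $C(r)\tau$. By (\ref{green}), that part contributes at most $C(r)\tau$ to $\delta^q_y$, and at most $C(r)\tau y$ to $\delta^q_p$. For the remaining part we use (\ref{key}) and $2\le H\le CW$. Altogether, for $w\in\Sc_r$:
$$A(w)\le C\sqrt{V(w)}\int_{\Sc_r}\frac{\sqrt{V(w')}\,\Theta(w')}{|w-w'|}\,dw'+C(r)\tau\sqrt{V(w)}.$$
By the Cauchy--Schwarz inequality, the square of the integral is at most $2\kappa(r)\int_{\Sc_r}\Theta^2|w-w'|^{-1}dw'$. Integrating in $w$ and using (\ref{kato}) again:
\begin{equation}\label{A}
\int_{\Sc_r}A^2\le C\kappa(r)^2\int_{\Sc_r}\G+C(r)\tau^2.
\end{equation}

\smallskip

{\bf 4. Absorption.} The maps $x$ and $x^\tau$ have the same energy. Outside $\Sc_r$, all second order remainders are at most $C(r)\tau^2$. By (\ref{breg}), (\ref{alg2}) and (\ref{det}):
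$$0\ge\E'[\delta]+\int_{\Sc_r}\Big(\tfrac34m\G-CA^2-C|\delta|\sqrt{V\G}-CW|\delta|^2\Big)-C(r)\tau^2.$$
By (\ref{vi}) and (\ref{Ld}):
$$\E'[\delta]\ge-C\sup_{\Sc_r}\frac{|\phi|}H\int_{\Sc_r}\G-C(r)\tau^2.$$
In view of (\ref{A}), (\ref{kato}) and Lemma \ref{phi}, we can fix $r$ so small that these inequalities give $\int_{\Sc_r}\G\le C(r)\tau^2$. By Fatou's lemma, $JH_p^2+H|\nabla x_p|^2$ is integrable. Since $J=N/H$ and $W\ge c$:
$$c\,(J_p/J)^2\le W(J_p/J)^2\le8H|\nabla x_p|^2+2JH_p^2.\qedhere$$
\end{proof}

\begin{corollary}\label{bloch}
We have $y|\Psi'|/U\to0$ as $y\to0$. For every $\epsilon>0$, the functions $H,N,W,1/U$ are $O(y^{-\epsilon})$, and $\phi=O(y^{1-\epsilon})$. Equality holds in (\ref{vi}) for all $\xi\in\X$.
\end{corollary}

\begin{proof}
Differentiate $J=s_pq_y-s_yq_p$. By Proposition \ref{structure} (i) and (\ref{half}):
$$y|J_p-q_yU_p|\le C\sqrt{yNU}\le CU\sqrt{yH}\le Cy^{1/4}U.$$
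Hence, by Proposition \ref{dq}, the mean of $(yU_p/U)^2$ over $B_{y/2}(w)$ tends to $0$. Since $U_p$ is harmonic, $yU_p/U\to0$ and $y^2U_{yy}/U=-y^2U_{pp}/U\to0$.

Consider $\beta=yU_y/U\in[-1,1]$ on a vertical line, as a function of $t=\log(1/y)$. Then:
$$\dot\beta=-\beta(1-\beta)+o(1),\qquad\frac d{dt}\log U=-\beta.$$
Given $\epsilon\in(0,\frac14)$, choose $t_0$ after which the error term is smaller than $\epsilon/4$. By (\ref{half}), $U\ge ce^{-t/2}$. So $\beta\le\frac34$ at some time after $t_0$, and that time is bounded uniformly in $p$. On $[-1,\frac34]\setminus(-\epsilon,\epsilon)$, the equation moves $\beta$ towards $0$ with speed at least $\epsilon/2$. Therefore $\beta\to0$ uniformly, which proves the first claim.

It follows that the hyperbolic distance from $\Psi$ to $1$ is $o(\log(1/y))$. This bounds $H,N,W$ and $1/U$. The bound on $\phi$ then follows from (\ref{rep}) and (\ref{green}).

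Both sides of (\ref{vi}) are now continuous on $\X$. The subspace $\X_+\cap(-\X_+)$ is dense in $\X$. Indeed, $s_p>0$ almost everywhere on the edge, so $\eta'$ is the $L^3$ limit of $\eta'\mathbf 1_{\{|\eta'|\le ns_p\}}-c_ns_p$, where $c_n\to0$ restores the zero mean. This proves the last claim.
\end{proof}

\section{Smoothness: proofs of Theorem \ref{crit}, Theorem \ref{main} and Corollary \ref{generic}}

Smoothness on $\bar\Omega$ clearly implies (\ref{hardy}). We now finish the proof of the converse.

\medskip

{\bf 1. Holomorphic test functions.} Regard $W$ as a function of a $2\times2$ matrix, and put:
$$\W(w,\psi)=m(x(w))\,W\Big(\nabla Y(w)+\begin{bmatrix}\re\psi&-\im\psi\\0&0\end{bmatrix}\Big),\qquad\mathsf A=2\,\partial_{\bar\psi}\W.$$
Lift all functions to the half-plane $\mathbb H=\{y>0\}$. For $n\ge1$ and $w_0=p_0+iy_0$, let:
$$F(w)=y_0^{n+2}(w-\bar w_0)^{-n-2},$$
and let $\Xi$ be the primitive of $F$ that vanishes at infinity. Use the equality in (\ref{vi}) with $\xi^q=0$ and with $\xi^s$ the periodization of $\chi\re\Xi$, and then of $\chi\im\Xi$. After unfolding:
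\begin{equation}\label{test}
\int_{\mathbb H}\chi\Big(\big(\mathsf A(w,\Psi)+R\big)\bar F+R_0\bar\Xi\Big)\,dw=O(y_0^{n+2}).
\end{equation}
Here $R$ is bilinear in $(\phi,\nabla x)$. The function $R_0$ is $W\partial_sm$ plus a term linear in $\phi$ and quadratic in $\nabla x$. All coefficients are smooth functions of $x$. The right hand side collects the terms with derivatives of $\chi$.

Computing residues on horizontal lines and then integrating in $y$, we obtain:
\begin{equation}\label{berg}
\int_{\mathbb H}\Psi\bar F=-\frac{\pi y_0^{n+2}}{(n+1)!}\Psi^{(n)}(w_0),\qquad\int_{\mathbb H}\bar\Psi\bar F=0.
\end{equation}
In the same way, polynomials in $(p,y)$ of degree less than $n$ integrate to zero against $\bar F$. Those of degree less than $n-1$ integrate to zero against $\bar\Xi$.

\medskip

{\bf 2. H\"older continuity.} Take $n=1$. Let $\W_0=\W(p_0,\cdot)$ and $\mathsf A_0=\mathsf A(p_0,\cdot)$. Since $\nabla Y\in\mathcal C^{1/3}$, Corollary \ref{bloch} gives $|\mathsf A(w,\Psi)-\mathsf A_0(\Psi)|\le C_\epsilon y^{-\epsilon}|w-p_0|^{1/3}$. It also gives $R=O(y^{1-\epsilon})$ and $R_0=O(y^{-\epsilon})$. So (\ref{test}) becomes:
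\begin{equation}\label{frozen}
\Big|\int_{\mathbb H}\mathsf A_0(\Psi)\bar F\Big|\le Cy_0^{9/4}.
\end{equation}
Because $Y_p(p_0)=0$, there are constants $m_0\sim1$, $b_1\sim1$ and $|b_2|\le C$ with:
$$\W_0(\psi)=\frac{m_0\,(b_1^2+|\psi-ib_2|^2)^2}{b_1\re\psi}.$$
Hence $|D^j\W_0|\le C_j\W_0/(\re\psi)^j$ and $\W_0/\re\psi\ge c$. Moreover, $\Delta\log\W_0\ge(\re\psi)^{-2}$, so that:
\begin{equation}\label{ell}
\partial_\psi\mathsf A_0=\tfrac12\Delta\W_0\ge\frac{\W_0}{2(\re\psi)^2}.
\end{equation}
Let $\varrho(w)$ be the hyperbolic distance between $\Psi(w)$ and $\Psi(w_0)$. Expand $\mathsf A_0$ to first order at $\Psi(w_0)$. The remainder is at most $C\varrho^2e^{C\varrho}\,\W_0(\Psi(w_0))/U(w_0)$. From (\ref{berg}), (\ref{frozen}) and (\ref{ell}):
\begin{equation}\label{selfimp}
\frac{y_0|\Psi'(w_0)|}{U(w_0)}\le C\int_{\mathbb H}\varrho^2e^{C\varrho}\frac{y_0}{|w-\bar w_0|^3}\,dw+Cy_0^{1/4}.
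\end{equation}

Let $B(r)=\sup_{y\le r}y|\Psi'|/U$. Given a small $\epsilon$, choose $r_0$ with $B(r_0)\le\epsilon$. The geodesic from $w_0$ to $w$ stays below the height $r=|w-\bar w_0|$, so $\varrho\le B(r)\log(r^2/(yy_0))$. For $r\le r_0$ this gives:
$$\varrho^2e^{C\varrho}\le C\epsilon B(r)\big(r^2/(yy_0)\big)^{1/4}.$$
For $r>r_0$, Corollary \ref{bloch} gives $\varrho^2e^{C\varrho}\le C(1+1/y)^{1/4}y_0^{-1/4}$. Therefore the right hand side of (\ref{selfimp}) is at most:
$$C\epsilon\int_{y_0}^{r_0}B(r)\Big(\frac{y_0}r\Big)^{3/4}\frac{dr}r+C(r_0)\,y_0^{1/4}.$$
For $\theta>0$, the finite quantity $T_\theta=\sup_{r\le r_0}B(r)/(r^{1/4}+\theta)$ thus satisfies $T_\theta\le C\epsilon T_\theta+C(r_0)$. Fixing $\epsilon$ small and letting $\theta\to0$, we get $B(r)\le Cr^{1/4}$.

Consequently, $\Psi$ stays in a compact subset of the right half-plane and belongs to $\mathcal C^{1/4}(\bar{\mathbb H})$. In particular, $J\ge c$ in $\Sc$.

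\medskip

{\bf 3. Higher regularity.} Suppose that $\Psi\in\mathcal C^\alpha(\bar{\mathbb H})$ for a non-integer $\alpha\ge\frac14$. Schauder estimates give $Y\in\mathcal C^{2+\alpha}$ and $x\in\mathcal C^{1+\alpha}$. The multiplier $\phi$ vanishes at $y=0$ and solves a linear system of the form $\Delta\phi=\dv(B_1\phi+B_2)+B_3\phi+B_4$, with $B_i\in\mathcal C^\alpha$. Hence $\phi\in\mathcal C^{1+\alpha}$.

Let $T$ be the Taylor polynomial of $\Psi$ at $p_0$, of degree $\lfloor\alpha\rfloor$. Let $a_1=\partial_\psi\mathsf A$ and $a_2=\partial_{\bar\psi}\mathsf A$, evaluated at $(p_0,\Psi(p_0))$. Near $p_0$:
$$\mathsf A(w,\Psi)=\mathsf A(w,T)+a_1(\Psi-T)+a_2(\overline{\Psi-T})+O(|w-p_0|^{\alpha+1/4}).$$
The function $\mathsf A(w,T(w))$ is of class $\mathcal C^{1+\alpha}$. Since $\phi(p_0)=0$, the term $R$ equals a polynomial up to $O(|w-p_0|^{1+\alpha})$. So there are polynomials $Q,Q_0$, of degrees at most $\alpha+\frac14$ and $\alpha$ respectively, such that on all of $\mathbb H$ and uniformly in $p_0$:
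\begin{align*}
\chi(\mathsf A(w,\Psi)+R)&=Q+a_1\Psi+a_2\bar\Psi+O(|w-p_0|^{\alpha+1/4}),\\
\chi R_0&=Q_0+O(|w-p_0|^\alpha).
\end{align*}
Insert these in (\ref{test}) with $n>\alpha+2$. By (\ref{ell}), $a_1\ge c$. Then (\ref{berg}) gives $|\Psi^{(n)}(w_0)|\le Cy_0^{\alpha+1/4-n}$. By the Hardy--Littlewood characterization of H\"older classes, $\Psi\in\mathcal C^{\alpha'}$ for every $\alpha'<\alpha+\frac14$.

By induction, $x$ is smooth on $\bar\D$. Since $J>0$ on $\bar\D$, it is a diffeomorphism onto $\bar\Omega$. Hence $\Pi\in\mathcal C^\infty(\bar\Omega)$, which proves Theorem \ref{crit}.

Together with Theorem \ref{convex} (ii), this proves Theorem \ref{main}. Indeed, smoothness of $\Pi$ gives that of $v$ directly, and that of $u$ through the Gauss--Weingarten equations. \qed

\medskip

{\bf 4. Proof of Corollary \ref{generic}.} Let $\mu(t)\in[0,\infty]$ be the infimum of $\E$ on $\Omega^t$. By restriction, $\mu$ is nondecreasing. It is therefore differentiable at almost every $t$ where it is finite. For such $t$, any minimizer $\Pi$ on $\Omega^t$ and small $\tau>0$:
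$$\int_{\Omega^t\setminus\Omega^{t-\tau}}(\tr_g\Pi)^2\,dA\le\mu(t)-\mu(t-\tau)\le C\tau.$$
This is (\ref{hardy}), and Theorem \ref{crit} applies. \qed

\section{Multipliers and the radial case: proofs of Corollary \ref{EL} and Theorem \ref{break}}

We return to the original coordinates in (\ref{ma}).

\medskip

{\bf 1.} Let $v\in\A_f\cap\mathcal C^\infty(\bar\Omega)$ with $f>0$. The operator $L\varphi=\cof\nabla^2v:\nabla^2\varphi$ is, up to sign, uniformly elliptic. If $\varphi\in\mathcal C^\infty(\bar\Omega)$ and $L\varphi=0$, the implicit function theorem for the Dirichlet problem gives:
\begin{equation}\label{path}
v_t=v+t\varphi+t^2\varphi_t\in\A_f,\qquad\|\varphi_t\|_{\mathcal C^{2,1/2}}\le C.
\end{equation}
If $v$ is a local minimizer, it follows that $\int\nabla^2v:\nabla^2\varphi=0$. So (\ref{el}) holds for these $\varphi$, whatever $\lambda$ is.

Let $n$ be the unit normal to $\partial\Omega$. Define $\lambda\in\mathcal C^\infty(\bar\Omega)$ as the solution of the Dirichlet problem:
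$$L\lambda=-2\Delta^2v\ \mbox{ in }\Omega,\qquad(2\nabla^2v+\lambda\cof\nabla^2v):(n\otimes n)=0\ \mbox{ on }\partial\Omega.$$
Integration by parts gives (\ref{el}) for all smooth $\varphi$ vanishing on $\partial\Omega$. Every smooth function is a sum of functions of these two kinds, so (\ref{el}) holds by density. Uniqueness of $\lambda$ follows from the surjectivity of $L$. With Theorem \ref{main} (ii), this proves Corollary \ref{EL}. \qed

\medskip

{\bf 2.} Let $\Omega=B(0,1)$, $\rho=r^2$ and $f=(1+6\rho)e^{6\rho}$. By \cite[Lemma 6.1]{LOP}, radial elements of $\A_f$ satisfy $|v'(r)|^2=\int_0^r2sf(s)\,ds$. Up to sign and a constant, the only one is $v=e^{3\rho}/6$. In the polar frame, $\nabla^2v=e^{3\rho}\,\mathrm{diag}(1+6\rho,1)$.

Put $\lambda=28-24\rho-18\rho^2$. Then $2\nabla^2v+\lambda\cof\nabla^2v=\mathrm{diag}(M_1,M_2)$, where:
$$M_1=e^{3\rho}(30-12\rho-18\rho^2),\qquad M_2=e^{3\rho}(30+144\rho-162\rho^2-108\rho^3).$$
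We have $M_2=\frac d{dr}(rM_1)$ and $M_1=0$ at $r=1$. These two facts give (\ref{el}).

Now take $\varphi=(r^2+r^4)\cos2\theta$. In the polar frame:
$$\nabla^2\varphi=\begin{bmatrix}(2+12\rho)\cos2\theta&-(2+6\rho)\sin2\theta\\-(2+6\rho)\sin2\theta&-2\cos2\theta\end{bmatrix}.$$
Hence $L\varphi=0$, and we may form the path (\ref{path}). The quadratic functional $\int|\nabla^2v|^2+\lambda(\det\nabla^2v-f)$ equals $\mathcal I_f$ on $\A_f$, and by (\ref{el}) it is critical at $v$. Therefore:
$$\mathcal I_f(v_t)=\mathcal I_f(v)+t^2\mathcal Q+O(t^3),\qquad\mathcal Q=\int_\Omega(\Delta\varphi)^2+(\lambda-2)\det\nabla^2\varphi.$$
Let $D=4+24\rho+18\rho^2$. The angular means of $(\Delta\varphi)^2$ and $\det\nabla^2\varphi$ are $72\rho^2$ and $-D$, while $\lambda-2=30-D$. Thus:
$$\mathcal Q=\pi\int_0^1\big(72\rho^2-30D+D^2\big)\,d\rho=\pi\Big(24-660+\frac{3164}5\Big)=-\frac{16\pi}5<0.$$
So $v$ is not a local minimizer.

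A global minimizer exists. Its Hessian is not invariant under all rotations, since otherwise it would be radial up to an affine map. The rotations preserving this Hessian form a closed proper subgroup of the circle, hence a finite one. Rotating the minimizer gives the continuum claimed in Theorem \ref{break}. \qed

\end{document}
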